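\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[1]{\langle #1\rangle}
\begin{document}
\title{Vacua of interacting fields on the hyperbolic plane\\ and their boundary conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ scalar fields with exponential interaction on the hyperbolic plane, without cut-offs, at any coupling and any mass above the Breitenlohner--Freedman bound. The isometry invariant pure phases are shown to correspond one-to-one to the critical points of an effective potential, which need not be convex. Each phase induces a reflection positive conformal theory with discrete spectrum on the boundary. Its numbers of relevant and marginal operators equal the Morse index and the nullity of the critical point. It follows that continuous symmetries can break in two dimensions, and that a vacuum persists under perturbations unless it has a marginal operator.
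\end{abstract}

\section{Introduction}

A quantum field theory on anti-de Sitter (AdS) space is expected to induce a conformal field theory (CFT) on the boundary \cite{Wi,BBMS}. In the Euclidean version the bulk theory is a probability measure on distributions over hyperbolic space. Gottschalk and Thaler \cite{GT1} made the passage to the boundary rigorous for interactions confined to a bounded region, and left open the removal of this cut-off. For the exponential interaction they later found that their functional, in which the field is scaled with the exponent of the free theory, can tend to zero \cite{GT2}.

More is at stake than existence. One bulk action usually has several vacua, also called conformal boundary conditions, and each has its own CFT. Classical field theory suggests a dictionary. Vacua should be the critical points of the potential, including maxima and saddles above the Breitenlohner--Freedman bound \cite{BF}. In two dimensions an eigenvalue $\Delta(\Delta-1)$ of the Hessian should give a boundary operator of dimension $\Delta$. Unstable directions then give relevant operators ($\Delta<1$), and flat directions give marginal ones ($\Delta=1$).

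Two predictions in this spirit have received much attention. The first is that Coleman's theorem \cite{Co} fails on AdS$_2$, with Goldstone bosons appearing as marginal operators \cite{CW,CDK,Qi}. The second is that vacua disappear when an operator becomes marginal \cite{HMPV,LMR,CDJK}, a mechanism which \cite{CDJK} proposes for confinement. The evidence comes from perturbation theory, large $N$ limits and numerics. Non-perturbative work such as \cite{PPTRV,LMPQZ} takes the boundary theory as given.

We prove the dictionary and both predictions for the models with action
\begin{equation}\label{action}
S(\phi)=\int_{\HH}\Big(\tfrac12|\nabla\phi|^2+\tfrac12m^2|\phi|^2
+\lambda\int:\!e^{\alpha\cdot\phi}\!:\rho(d\alpha)-h\cdot\phi\Big)dx .
\end{equation}
Here $\phi$ has $N$ components, $m^2>-\frac14$, $\lambda\ge0$, $h\in\R^N$, and $\rho$ is a probability measure with compact support in $\{|\alpha|^2<4\pi\}$. These are the interactions of \cite{AHK}. They include the sinh-Gordon and Toda interactions and the model of \cite{GT2}. We construct a $C^2$ function $U$ on $\R^N$ such that the vacua are in bijection with the solutions of $\nabla U(a)=h$, where $a$ is the mean of the field. In the boundary theory of the vacuum $a$,
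$$
\#\{\hbox{relevant operators}\}=\operatorname{index}U''(a),\qquad
\#\{\hbox{marginal operators}\}=\dim\ker U''(a).
$$
The count covers all operators other than the identity, composite ones included. We know of no earlier rigorous result of this kind for an interacting continuum field.

For $m^2<0$ the action need not be convex along constant fields. However, on invariant functions of white noise with mean zero, the Laplacian keeps its spectral gap $\frac14$. Prescribing the mean therefore restores convexity, and the problem reduces to $N$ dimensions. This gap is a familiar tool for lattice models on non-amenable groups, see \cite{Hu}. In flat space, convexity of exponential interactions is used for instance in \cite{BD}, and their Markov property is proved in \cite{Ze}. Wick polynomials of degree above two are not convex, and our method does not cover them. We treat boundary correlations at distinct points, and make no claim about the functional of \cite{GT1}.

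Section 2 introduces Gibbs measures and their dynamics. Vacua are constructed in section 3 and their boundary theories in section 4. Section 5 proves the dictionary, Theorem \ref{main}. Section 6 draws the consequences and shows that the boundary theories are non-Gaussian at weak coupling. An appendix collects the representation theory.

\section{Gibbs measures on the hyperbolic plane}

{\it Notation.} Let $L$ be the non-negative Laplacian of $\HH$, whose $L^2$-spectrum is $[\frac14,\infty)$. Put
$$
\nu=\sqrt{m^2+1/4},\qquad \Delta_+=\tfrac12+\nu,\qquad A=L+m^2,\qquad G_+=A^{-1}.
$$
The group of orientation preserving isometries is $G$, the stabilizer of a point $o$ is $K$, and $\D=C_0^\infty(\HH,\R^N)$. For a function $X$ of the field we write $X^g(\phi)=X(\phi\circ g)$. Let $J_\varepsilon$ be convolution with a probability kernel proportional to $j(d(x,y)/\varepsilon)$, where $j\ge0$ is smooth, even and supported in $(-1,1)$. Then $c_\varepsilon=J_\varepsilon G_+J_\varepsilon(o,o)=\frac1{2\pi}\log\frac1\varepsilon+O(1)$. Set
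$$
e_{\varepsilon,\alpha}(x)=e^{\alpha\cdot J_\varepsilon\phi(x)-|\alpha|^2c_\varepsilon/2},\qquad
M_\varepsilon(\phi)=e_{\varepsilon,\alpha}(x)\,dx\,\rho(d\alpha).
$$

A probability measure $\mu$ on $\D'$ is a {\it Gibbs measure} if $M_\varepsilon$ converges vaguely in probability to a measure $M$, and
\begin{align}
\E F(\phi)&=\E\big[F(\phi+f)e^{-\delta_fS}\big]\qquad(f\in\D,\ F\ge0),\label{gibbs}\\
\delta_fS&=\phi(Af)+\tfrac12\ip{f,Af}-\int h\cdot f+\lambda\int(e^{\alpha\cdot f}-1)\,dM.\nonumber
\end{align}
It is {\it pure} if every event that is a.s.\ invariant under each shift by $f\in\D$ is trivial. This is the formulation of \cite{AKR}, and the pure Gibbs measures are the extreme ones. A {\it vacuum} is a pure Gibbs measure invariant under all isometries.

For a subspace $E\subset\D$ let $\I_E$ be the $\sigma$-algebra of events invariant under shifts by $E$. If $\dim E<\infty$, then (\ref{gibbs}) says that the conditional law given $\I_E$ has density proportional to $e^{-\delta_fS}$ on $\phi+E$. If $\mu$ is pure and $E_n$ increases to a sequentially dense subspace, then
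\begin{equation}\label{reverse}
\E[F|\I_{E_n}]\to\E F\quad\hbox{a.s.}\qquad(F\in L^1).
\end{equation}
This is reverse martingale convergence. The limiting $\sigma$-algebra is trivial because $f\mapsto e^{-\delta_fS}$ is sequentially $L^1$-continuous by Scheff\'e's lemma.

We also need a regularized interaction. Let $\alpha_*=\max_{\operatorname{supp}\rho}|\alpha|$, fix $\alpha_*^2/4\pi<\gamma<1$, and replace the interaction density by
$$
V_\varepsilon(\phi)=\lambda\int\varepsilon^{-\gamma}\log(1+\varepsilon^\gamma e_{\varepsilon,\alpha})\,\rho(d\alpha).
$$
This is a convex function of $J_\varepsilon\phi(x)\in\R^N$ with bounded derivatives. Its gradient $V'_\varepsilon(\phi)$ and Hessian $V''_\varepsilon(\phi)$ are bounded both by $C\varepsilon^{-\gamma}$ and by $C\int e_{\varepsilon,\alpha}d\rho$. For $\varepsilon=0$ put $J_0=1$, $V_0'=\lambda\int\alpha M(\cdot,d\alpha)$ and $V_0''=\lambda\int\alpha\otimes\alpha M(\cdot,d\alpha)$. Gibbs measures for $\varepsilon>0$ are defined as in (\ref{gibbs}). Given first moments, disintegration along lines shows that (\ref{gibbs}) is equivalent to
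\begin{equation}\label{ibp}
\E\,\partial_fF=\E\big[F\,\ip{A\phi+J_\varepsilon V_\varepsilon'(\phi)-h,f}\big]
\end{equation}
for bounded smooth cylinder functions $F$ with bounded derivatives.

Let $Z$ be the centered Gaussian field with covariance $G_+$. We call $\phi$ {\it dominated} if $\E F(\phi-\E\phi)\le\E F(Z)$ for all convex cylinder functions $F\ge0$.

\begin{lemma}\label{dom}
Every pure Gibbs measure, for $\varepsilon\ge0$, is dominated.
\end{lemma}
{\it Proof.} By Harg\'e's theorem \cite{Ha}, a measure with log-concave density relative to a Gaussian is, after centering, smaller than that Gaussian in the convex order. This applies to the conditional laws given $\I_{E_n}$, $\dim E_n<\infty$, whose Gaussian factor has covariance at most $G_+$. By (\ref{reverse}) their finite dimensional marginals converge weakly to those of $\mu$. The variances are bounded, so the means converge. Fatou's lemma concludes. $\Box$

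\medskip
Next we introduce Sobolev spaces of random fields. Let $G$ act on a probability space $\Omega$ preserving the measure, and let $\pi$ be a unitary representation on $H_\pi$. Denote by $\K_\pi$ the space of fields $v$ with values in $\C^N\otimes H_\pi$ such that
$$
v(gx,g\omega)=\pi(g)v(x,\omega),\qquad \|v\|^2=\E|v(o)|^2<\infty .
$$
We omit $\pi$ when it is trivial, and use the same notation for scalar and matrix fields. Evaluation at $o$ identifies $\K_\pi$ with the $K$-fixed vectors in $L^2(\Omega)\otimes H_\pi\otimes\C^N$, and $L$ with the Casimir operator. Thus $L\ge0$ is self-adjoint and $\ip{v,Lv}=\E|\nabla v(o)|^2$. Let $\K_\pi^s$ have the norm $\|v\|_s=\|(1+L)^{s/2}v\|$. Radial convolutions are functions of $L$. In particular $J_\varepsilon=\hat\jmath_\varepsilon(L)$, where
\begin{equation}\label{moll}
|1-\hat\jmath_\varepsilon(p)|\le C\min(1,\varepsilon^2p).
\end{equation}
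The expectation $\Pi v=\E v$ is an orthogonal projection commuting with $L$. Recall that a representation is tempered if it is weakly contained in the regular one.

\begin{lemma}\label{gap}
If $L^2(\Omega)\ominus\C$ is tempered, then $A\ge\nu^2$ on $\ker\Pi\subset\K_\pi$ for every $\pi$. The hypothesis holds for white noise on $\R\times\HH$, and it is stable under products.
\end{lemma}
{\it Proof.} The tensor product of a tempered representation with a unitary one is tempered. On the $K$-fixed vectors of a tempered representation one has $L\ge\frac14$, as on $L^2(\HH)$. Each non-constant Wiener chaos embeds in a tensor power of $L^2(\R\times\HH,\C^N)$, which is tempered. $\Box$

\begin{lemma}\label{wick}
Let $\phi$ range over dominated equivariant fields, with $\lambda$ and the mean $a$ bounded. For some $\sigma>0$ the fields $V_\varepsilon'(\phi)$ and $V_\varepsilon''(\phi)$ are bounded in $\K^{\sigma-1}$. As $\varepsilon\to0$ they differ from $\lambda\int\alpha e_{\varepsilon,\alpha}d\rho$ and $\lambda\int\alpha\otimes\alpha e_{\varepsilon,\alpha}d\rho$ by $o(1)$ in $L^1(\Omega)$. If a sequence of differences of such fields tends to zero in probability on test functions, then it tends to zero in $\K^{-1}$.
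\end{lemma}
{\it Proof.} Domination gives $\E\,e_{\varepsilon,\alpha}(x)e_{\varepsilon,\alpha}(y)\le C(1+d(x,y)^{-\alpha_*^2/2\pi})$. The kernel of $(1+L)^{\sigma-1}$ is positive, integrable and $O(d^{-2\sigma})$. The first claim follows when $2\sigma+\alpha_*^2/2\pi<2$. The truncation error is at most
$$
C\varepsilon^{\gamma\eta}\sup_\alpha\E\,e_{\varepsilon,\alpha}^{1+\eta}\le C\varepsilon^{\gamma\eta-\eta(1+\eta)\alpha_*^2/4\pi},
$$
which tends to zero for small $\eta>0$.

Let $X$ be one of the differences. By (\ref{moll}), $\|X-J_\delta X\|_{-1}\le C\delta^\sigma$. For a disc $B$ the function $(\int_Be_{\varepsilon,\alpha})^q$ is convex in $\phi$, and its Gaussian expectation is bounded for $2<q<8\pi/\alpha_*^2$ \cite{Ka}. So $J_\delta X(o)$ is bounded in $L^q$ for fixed $\delta$, and hence tends to zero in $L^2$. $\Box$

\medskip
In particular $V_\delta'\to V_0'$ in $\K^{-1}$ under every invariant dominated Gibbs measure. Let $\xi$ be white noise on $\R\times\HH$, and consider the Langevin equation
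\begin{equation}\label{spde}
\partial_t\phi+A\phi+J_\varepsilon V_\varepsilon'(\phi)=h+\sqrt2\,\xi .
\end{equation}

\begin{lemma}\label{dyn}
Let $\varepsilon\ge0$ and let $\mu'$ be an invariant Gibbs measure with $\phi\in\K^{-1}$, dominated if $\varepsilon=0$. Let $\mu\le C\mu'$ be a Gibbs measure, and let $\phi_0$ have law $\mu$ and be independent of $\xi|_{t>0}$. Then (\ref{spde}) has a unique solution starting at $\phi_0$ whose one-time laws are bounded by a multiple of $\mu'$. This solution is a function of $(\phi_0,\xi)$, and it is stationary and reversible.
\end{lemma}
{\it Proof.} Take $L^2$-orthonormal $e_i\in\D$ with dense span, and let $E_n$ be the span of the first $n$. On each fibre $\phi+E_n$ run the Langevin diffusion of the conditional law. The resulting process is reversible with law $\mu$, and it satisfies (\ref{spde}) tested against $e_1,\dots,e_n$. Each coordinate of the drift is a fixed element of $L^2(\mu)$. Hence the coordinate processes are tight. Approximating the drift in $L^2(\mu)$ by bounded continuous functions, we see that any limit is a stationary reversible weak solution.

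Let $u=\phi-\phi'$ be the difference of two solutions with the same data. An element of $\K^{-1}$ has the form $X_0+\operatorname{div}X_1$ with $\E|X_i(x)|^2$ bounded in $x$. So $u$ solves a heat equation with a source of this form and zero initial value. It therefore lies, locally in time, in $L^2(\Omega\times dt;H^1(w\,dx))$ for the weight $w=\exp(-3\sqrt{1+d(o,x)^2})$. Since $|\nabla w|\le3w$, the energy identity gives
$$
\tfrac12\tfrac d{dt}\E\!\int\! w|u|^2\le C\,\E\!\int\! w|u|^2-\E\ip{J_\varepsilon V_\varepsilon'(\phi)-J_\varepsilon V_\varepsilon'(\phi'),wu}.
$$
For $\varepsilon>0$ the last term is $O(\E\int w|u|^2)$. For $\varepsilon=0$ the pairing is non-negative, as one sees by letting $\delta\to0$ in
\begin{equation}\label{mono}
(V_\delta'(\phi)-V_\delta'(\phi'))\cdot J_\delta(\phi-\phi')\ge0 .
\end{equation}
Thus $u=0$. Applying this to two copies of the weak solution that are conditionally independent given $(\phi_0,\xi)$ shows that it is a function of these data. $\Box$

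\section{Construction of vacua}

Let $\Omega$ be the space of the noise $\xi$. Time shifts act unitarily on $\K_\pi$. Their generator $\partial_t$ is skew-adjoint and commutes with $L$ and $\Pi$. We realize the free field as $Z_t=\sqrt2\int_{-\infty}^te^{-(t-s)A}\xi(ds)$. We now prescribe the mean $a\in\R^N$ and treat $h$ as unknown. There are four steps.

{\it Step 1. A stationary solution.} For $\varepsilon>0$ we seek a real $u\in\ker\Pi$ with
\begin{equation}\label{fix}
(\partial_t+A)u+P(u)=0,\qquad P(u)=(1-\Pi)J_\varepsilon V_\varepsilon'(a+Z+u).
\end{equation}
The map $P$ is monotone and Lipschitz. By Lemma \ref{gap}, the map $u\mapsto(\kappa+\partial_t+A)^{-1}(\kappa u-P(u))$ has Lipschitz constant at most $\sqrt{\kappa^2+C_\varepsilon}/(\kappa+\nu^2)$, which is less than one for large $\kappa$. So there is a unique solution $u^\varepsilon$. It is adapted to the noise, and by uniqueness it is also equivariant under reflections. The field $\phi^\varepsilon=a+Z+u^\varepsilon$ solves (\ref{spde}) with
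$$
h=h_\varepsilon(a):=m^2a+\E V_\varepsilon'(\phi^\varepsilon).
$$

{\it Step 2. The Gibbs property.} Stationarity alone does not imply it. Solve (\ref{fix}) as an initial value problem in $\K$ with $u_0=0$, and put $\psi_t=a+Z_t+u_t$. Then $\psi$ solves (\ref{spde}) with $h_t=m^2a+\E V_\varepsilon'(\psi_t)$. Monotonicity and Lemma \ref{gap} give $\|\psi_t-\phi_t^\varepsilon\|\le Ce^{-\nu^2t}$. Define $w_t\in\K$ by
$$
\dot w_t=-(A+J_\varepsilon V_\varepsilon''(\psi_t)J_\varepsilon)(w_t-h_t),\qquad w_0=m^2a+J_\varepsilon V_\varepsilon'(\psi_0).
$$
We claim that
\begin{equation}\label{score}
\E\,\partial_fF(\psi_t)=\E\big[F(\psi_t)\ip{A\psi_t+J_\varepsilon V_\varepsilon'(\psi_t)-w_t,f}\big].
\end{equation}

Consider first a finite dimensional diffusion $dX=(h_t-\nabla S)dt+\sqrt2\,dB$ with generator $\mathcal G_t$ and density $p_t$. Assume that $p_0$ is Gaussian and that the derivatives of $S$ of order at least two are bounded. Let $\dot w=-S''(X)(w-h_t)$ and $w_0=(\nabla\log p_0+\nabla S)(X_0)$. Both $\nabla p_t+p_t\nabla S$ and $p_t\,\E[w_t|X_t=\cdot\,]$ solve
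$$
\partial_tq=\mathcal G_t^*q-S''(q-h_tp_t).
$$
For the first, differentiate the Fokker--Planck equation. For the second, use It\^o's formula. Their initial values agree, so they are equal. This is the finite dimensional form of (\ref{score}).

To apply it, multiply the interaction and the linear terms in the action of $\psi-a$ by a cut-off $\chi\in C_0^\infty$, and restrict $\psi-a$ to finite dimensional spaces $E_n\supset\chi\R^N$ with dense union. As $n\to\infty$ the Galerkin semigroups converge strongly to $e^{-tA}$, because the union is a form core. Then let $\chi\uparrow1$ with bounded derivatives. The functions $V_\varepsilon'$ and $V_\varepsilon''$ are bounded and Lipschitz. Duhamel's formula and Gronwall's lemma, in the weighted $L^2$-space used for Lemma \ref{dyn}, therefore give convergence of $u_t$ and $w_t$ at fixed $t$ in both limits. This proves (\ref{score}).

Taking $F=1$ shows $\E w_t=h_t$. So $v_t=w_t-h_t$ lies in $\ker\Pi$, and
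$$
\tfrac12\tfrac d{dt}\|v_t\|^2=\ip{v_t,\dot w_t}\le-\nu^2\|v_t\|^2 .
$$
As $t\to\infty$, (\ref{score}) becomes (\ref{ibp}) for the law $\mu^\varepsilon$ of $\phi_0^\varepsilon$.

{\it Step 3. Purity.} Let $B$ be a shift invariant event with $\mu^\varepsilon(B)>0$. Then $\mu^\varepsilon(\cdot|B)$ is a Gibbs measure. By Lemma \ref{dyn} the process $\phi^\varepsilon$ conditioned on $\phi^\varepsilon_0\in B$ is stationary, so $\phi_t^\varepsilon\in B$ a.s.\ on this event. Time shifts of white noise are mixing, hence $\mu^\varepsilon(B)=1$. Thus $\mu^\varepsilon$ is pure, and by Lemma \ref{dom} it is dominated.

{\it Step 4. Removing the cut-off.} Lemmas \ref{gap} and \ref{wick} and equation (\ref{fix}) give $\|u^\varepsilon\|_{1+\sigma}\le C$. By Sobolev embedding the $u_0^\varepsilon$ are tight in $C(\HH)$. Moreover
$$
M_\delta(\phi^\varepsilon)=e^{\alpha\cdot(a+J_\delta u^\varepsilon)}M_\delta(Z),
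$$
and $M_\delta(Z)$ converges in probability. Lemma \ref{wick} now shows that
$$
r_{\varepsilon,\delta}=\|J_\varepsilon V_\varepsilon'(\phi^\varepsilon)-J_\delta V_\delta'(\phi^\varepsilon)\|_{-1}\to0\qquad(\varepsilon,\delta\to0).
$$
Let $u$ and $u'$ solve (\ref{fix}) for the parameters $(\varepsilon,\lambda,a)$ and $(\delta,\lambda',a')$. Test the difference of the equations with $u-u'$ and use (\ref{mono}). This yields
$$
c\|u-u'\|_1^2\le\big(r_{\varepsilon,\delta}+C|\lambda-\lambda'|\big)\|u-u'\|_1+C|a-a'| .
$$
So $u^\varepsilon$ converges in $\K^1$, and by tightness locally uniformly in probability. By Lemma \ref{wick} again, $V_\varepsilon'(\phi^\varepsilon)$ and $V_\varepsilon''(\phi^\varepsilon)$ converge in $\K^{-1}$ to $V_0'$ and $V_0''$ of the limit. Domination, (\ref{ibp}) and (\ref{spde}) pass to the limit, and Step 3 applies to it unchanged. We have proved:

\begin{proposition}\label{exist}
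For every $a\in\R^N$ the fields $\phi^\varepsilon$ converge to a stationary solution $\phi_a$ of (\ref{spde}) with $\varepsilon=0$ and $h=h(a):=\lim h_\varepsilon(a)$. Its one-time law $\mu_a$ is a vacuum with mean $a$. The convergence of $u^\varepsilon$ in $\K^1$ and of $V'_\varepsilon,V''_\varepsilon$ in $\K^{-1}$ is locally uniform in $(\lambda,a)$, with continuous limits.
\end{proposition}

\section{Reflection positivity and the boundary theory}

In this section $\mu$ is an arbitrary vacuum, with mean $a$. We use the strip model $(d\tau^2+d\vartheta^2)/\cos^2\vartheta$, $|\vartheta|<\pi/2$, in which the lines $\tau={\rm const}$ are geodesics. Let $T_t$ be translation in $\tau$ and $\theta$ the reflection $\tau\mapsto-\tau$. In terms of $L^2(d\vartheta)$,
$$
\ip{f,Af}=\int\big(|\partial_\tau f|^2+|\omega f|^2\big)d\tau,\qquad
\omega^2=-\partial_\vartheta^2+m^2/\cos^2\vartheta .
$$
The Friedrichs extension is meant, so $\omega$ has the eigenvalues $\Delta_++n$, $n\ge0$.

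By Lemma \ref{dom} the sharp-time fields $\phi(\tau,f)=\int\phi\cdot f\,d\vartheta$ exist for $f\in C_0^\infty$, and they are $L^2$-continuous in $\tau$. Let $\F_0$, $\F_{<0}$, $\F_{>t}$ be the completed $\sigma$-algebras of the field in the indicated regions. Choose an orthonormal basis $f_i\in C_0^\infty$ of $L^2(d\vartheta,\R^N)$, and let $P_l$ project on its first $l$ elements. With independent standard normal variables $n_i$ put
$$
Y_s^l=\big(\phi(s,f_i)+n_i/l\big)_{i\le l},\qquad \Lambda_l=\inf\operatorname{spec}(2\omega+l^2P_l).
$$
Since $\omega^{-1}$ is compact, $\Lambda_l\to\infty$.

\begin{lemma}\label{strip}
Let $t>0$, let $F$ be $\F_{>t}$-measurable and let $F'$ be $\F_{<0}$-measurable. For $p>1$ and $q-1=e^{2\Delta_+t}(p-1)$,
\begin{gather}
\|\E[F|\F_{<0}]\|_{L^q}\le\|F\|_{L^p},\label{hyper}\\
\int_0^t\E\big|\Cov(F,F'|Y_s^l)\big|\,ds\le\Lambda_l^{-1}\|F\|_{L^2}\|F'\|_{L^2}.\label{cond}
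\end{gather}
\end{lemma}
{\it Proof.} We first identify some conditional laws. Let $E=C_0^\infty(-T,T)\otimes D$, where $T>t$ and $D$ is a finite dimensional space of test functions of $\vartheta$. Choose $A$-orthonormal $e_i\in E$ with dense span, and set $X_i=\phi(Ae_i)$. Given $\I_{\operatorname{span}(e_1,\dots,e_n)}$, the law of $(X_i)_{i\le n}$ has mean Fisher information
$$
\E\sum_{i\le n}\ip{V_0'-h,e_i}^2\le C_E
$$
relative to the standard Gaussian, by Lemma \ref{wick}. By the Gaussian logarithmic Sobolev inequality and convexity of entropy, the law of $(X_i)_{i\ge1}$ given $\I_E$ is a.s.\ absolutely continuous with respect to the product Gaussian. Hence $\zeta=\sum X_ie_i$ converges uniformly. Both $\phi-\zeta$ and $\tilde M=e^{-\alpha\cdot\zeta}M$ are $\I_E$-measurable. By (\ref{gibbs}) and the zero-one law, the conditional law of $\zeta$ is
$$
{\rm const}\cdot\exp\Big(-\lambda\int(e^{\alpha\cdot\zeta}-1)d\tilde M+\int h\cdot\zeta\Big)\mathbb P_0(d\zeta),
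$$
where $\mathbb P_0$ is the $D$-valued Gaussian bridge with action $\frac12\ip{\zeta,A\zeta}$. Mollify $\tilde M$ in $\tau$ and truncate the exponential convexly. This approximates the law in total variation by laws ${\rm const}\cdot\exp(-\int v(\tau,\zeta_\tau)d\tau)\,\mathbb P_0$, where $v$ is smooth, has bounded derivatives and is convex in $\zeta_\tau$.

Under such a law $\zeta$ is a diffusion with unit diffusion matrix. By Pr\'ekopa's theorem the density of $\zeta_s$ is $e^{-\Psi}$ with $\Psi''\ge2\omega$ as forms on $D$, see \cite{BL}. It therefore satisfies $\operatorname{Ent}(g^2)\le\Delta_+^{-1}\E|\nabla g|^2$. For $s\le t$ the process $u_s=\E[F|\zeta_s]$ is a martingale. For positive $F$ and variable $q=q(s)$, It\^o's formula gives
$$
\E u_s^q\;\frac d{ds}\log\|u_s\|_{L^q}=\frac{\dot q}{q^2}\operatorname{Ent}(u_s^q)+\frac{q-1}2\E\,u_s^{q-2}|\nabla u_s|^2 .
$$
As in \cite{Gr}, this is non-negative if $\dot q=-2\Delta_+(q-1)$, which proves (\ref{hyper}) for the diffusion.

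It\^o's formula also gives $\int_0^t\E|\nabla u_s|^2ds\le\E F^2$. By time reversal the same holds for $u_s'=\E[F'|\zeta_s]$. Conditioning on $Y_s^l$ adds $l^2P_l$ to $\Psi''$. The Markov property and the Brascamp--Lieb inequality therefore yield
$$
\E|\Cov(F,F'|Y_s^l)|=\E|\Cov(u_s,u_s'|Y_s^l)|\le\Lambda_l^{-1}\big(\E|\nabla u_s|^2\,\E|\nabla u_s'|^2\big)^{1/2}.
$$
This proves (\ref{cond}) for the diffusion.

It remains to take limits, for bounded $F$ and $F'$. The dual form of (\ref{hyper}) involves only expectations of bounded functions. If $p_y$ is the density of $Y_s^l$ at $y$ given $\phi$, the integrand in (\ref{cond}) equals
$$
\int\big|\E[FF'p_y]-\E[Fp_y]\E[F'p_y]/\E p_y\big|\,dy,
$$
so Fatou's lemma applies. Remove the mollification, and then let $T$ and $D$ increase, using (\ref{reverse}). $\Box$

\medskip
Letting $l\to\infty$ in (\ref{cond}) gives $\Cov(F,F'|\F_s)=0$ for almost every $s$. By invariance and strong continuity of translations, $\F_{<0}$ and $\F_{>0}$ are conditionally independent given $\F_0$. Since $\theta$ fixes $\F_0$, the measure $\mu$ is reflection positive. Its physical Hilbert space is $\mathcal H=L^2(\F_0)$. With $\E_0=\E[\cdot|\F_0]$, the Hamiltonian is defined by $e^{-tH}\psi=\E_0\psi^{T_t}$. On the boundary $T_t$ acts as a dilatation, so $H$ measures scaling dimensions.

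Expanding (\ref{hyper}) around $F=1$ gives $H\ge\Delta_+$ on $1^\perp$. Let $R_l=\E[\cdot|Y_0^l]$, acting on $\mathcal H$. Then (\ref{cond}) implies
\begin{equation}\label{compact}
\Big\|e^{-H}-\int_0^1e^{-sH}R_l^*R_le^{-(1-s)H}ds\Big\|\le\Lambda_l^{-1}.
\end{equation}
For $q>2$ the map $R_l:L^q\to L^2$ is compact. Indeed it sends a weakly null sequence to one that tends to zero pointwise and is bounded in $L^q$. So the integrand is compact by (\ref{hyper}), and hence $e^{-H}$ is compact. By (\ref{hyper}) every eigenvector lies in all $L^q$, $q<\infty$.

Let $H\psi=\Delta\psi$ and $g\in G$. By the Markov property,
$$
O_\psi(g,t)=e^{\Delta t}\psi^{gT_t}
$$
is a martingale in $t$. It is localized in the half-plane $g\{\tau\ge t\}$, which shrinks to a boundary point $g(+\infty)$. If the points $g_i(+\infty)$ are distinct, the half-planes become disjoint. From then on
\begin{equation}\label{corr}
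\ip{O_{\psi_1}(g_1)\cdots O_{\psi_n}(g_n)}:=\E\prod_iO_{\psi_i}(g_i,t_i)
\end{equation}
is independent of the $t_i$. We call $O_\psi$ a {\it boundary operator of dimension} $\Delta$.

\begin{theorem}\label{cft}
Every vacuum is Markov and reflection positive across all geodesics. Its Hamiltonian has discrete spectrum, and $H\ge\Delta_+$ on $1^\perp$. The correlations (\ref{corr}) are symmetric, $G$-invariant and reflection positive, and they have an absolutely convergent operator product expansion.

Moreover, for each $e\in\R^N\setminus\{0\}$ and small fixed $\delta>0$ there is an eigenvalue $\Delta(e)$ of $H$ with the following property. In half-plane coordinates $(z,x)$ the limits
$$
S_n(x_1,\dots,x_n)=\lim_{z\to0}\E\prod_{i=1}^nz^{-\Delta(e_i)}e_i\cdot\big(J_\delta\phi(z,x_i)-a\big)
$$
exist at distinct points, $S_2>0$ if $e_1=e_2$, and for M\"obius maps $g$
$$
S_n(x_1,\dots,x_n)=S_n(gx_1,\dots,gx_n)\prod_i|g'(x_i)|^{\Delta(e_i)} .
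$$
\end{theorem}
{\it Proof.} Symmetry, invariance and positivity are inherited from $\mu$. Suppose that the geodesic $g\{\tau=0\}$ strictly separates some of the points from the others, with the first group on the side of $g(+\infty)$. In (\ref{corr}) we may replace the product over the first group by its conditional expectation on that geodesic. This is $\Psi^g$ for some $\Psi\in\mathcal H$. Expanding $\Psi$ in eigenvectors replaces the product by $\sum_\psi\ip{\psi,\Psi}O_\psi(g)$. The sum converges absolutely by Parseval's identity.

Let $X=e\cdot(J_\delta\phi(o)-a)$ and $\Psi=\E_0X^{T_\delta}$. If $\Psi=0$, the covariance of $e\cdot J_\delta\phi$ vanishes beyond distance $2\delta$. If this happened for a sequence $\delta\to0$, the sharp-time fields of $e\cdot\phi$ would be uncorrelated at different times. By continuity they would be constant, contradicting (\ref{gibbs}). So $\Psi\ne0$ for small $\delta$.

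Let $\Delta(e)$ be the lowest eigenvalue present in $\Psi$. Then $e^{t(\Delta(e)-H)}\Psi$ converges to a non-zero eigenvector, and by (\ref{hyper}) it converges in every $L^q$. Write $(z,x)=g_xT_to$ with $z=e^{-t}$. Conditioning on disjoint half-planes shows that $S_n$ exists and is of the form (\ref{corr}). The convergence is locally uniform in the frames $g_x$. Reflection shows $S_2>0$. Finally $g(z,x)=\tilde g\,T_{\tilde t}\,o$, where $\tilde g\to g_{gx}$ and $\tilde t-t\to-\log|g'(x)|$ as $z\to0$. Covariance follows, because $g\mapsto\psi^g$ is continuous in $L^q$. $\Box$

\section{The effective potential}

We first show that section 3 has produced all vacua.

\begin{proposition}\label{unique}
If $\mu$ is a vacuum for the field $h$ and has mean $a$, then $\mu=\mu_a$ and $h=h(a)$.
\end{proposition}
{\it Proof.} By Theorem \ref{cft}, covariances of local observables decay like $e^{-\Delta_+d}$. Since $\Delta_+>\frac12$, they are square integrable on $G$. Hence $L^2(\mu)\ominus\C$ is tempered \cite{CHH}.

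Let $\phi$ be the solution of Lemma \ref{dyn} whose initial value has law $\mu$ and is independent of the whole noise. By uniqueness it is equivariant on the product space, where Lemma \ref{gap} applies. The difference $u=\phi-\phi_a$ has mean zero at all times. It solves a heat equation whose source is bounded in $\K^{-1}$, so it is locally in $C(\K)\cap L^2(\K^1)$ for $t>0$. The constant $h-h(a)$ is orthogonal to $u$. Therefore (\ref{mono}) gives $\frac d{dt}\|u\|^2\le-2\nu^2\|u\|^2$. Both processes are stationary, so $\mu=\mu_a$. Now (\ref{ibp}) with $F=1$ determines $h$. $\Box$

\medskip
To relate the derivative of $h(a)$ to the spectrum of $H$, we linearize (\ref{spde}) in the spaces $\K_\pi$ over the noise. Put
$$
\LL^\varepsilon=\partial_t+A+J_\varepsilon W_\varepsilon J_\varepsilon,\qquad W_\varepsilon=V_\varepsilon''(\phi^\varepsilon),\qquad
\RR^\varepsilon_\pi=(\LL^\varepsilon+\tfrac14\Pi)^{-1}.
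$$
By Lemma \ref{gap}, $A+\frac14\Pi\ge\nu^2$. So $\RR_\pi^\varepsilon:\K_\pi^{-1}\to\K_\pi^1$ is bounded, uniformly in $\varepsilon$ and $\pi$. We shall use the representations $\pi_k$ of the appendix. They act on one space $\ell^2(\mathbb Z)$, with the same action of $K$, so all $\K_{\pi_k}$ are one Hilbert space. In it $\operatorname{ran}\Pi=\C^N$, and $L=k^2$ on this range.

\begin{lemma}\label{res}
As $\varepsilon\to0$, $\RR_\pi^\varepsilon$ converges strongly to an operator $\RR_\pi$. The convergence is locally uniform in $(\lambda,a)$, and the limit is strongly continuous in these parameters. For tempered $\pi$, $(\LL^\varepsilon)^{-1}$ converges strongly as well. The function $k\mapsto\RR_{\pi_k}$ is analytic near the real axis.
\end{lemma}
{\it Proof.} By (\ref{moll}), the operator $J_\varepsilon W_\varepsilon J_\varepsilon-W_\varepsilon:\K_\pi^1\to\K_\pi^{-1}$ has norm $O(\varepsilon^{1-\gamma})$. So we may drop the mollifiers.

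Let $(\varepsilon_i,\lambda_i,a_i)\to(0,\lambda,a)$. The corresponding $W_i$ are Cauchy in $\K^{-1}$ by Proposition \ref{exist}. Take a bounded field $f$ and a large $\kappa$, and set $v_i=(\kappa+\partial_t+A+W_i)^{-1}f$. These fields are bounded in $\K_\pi^1$. Since $W_i\ge0$, the Feynman--Kac formula bounds them in the supremum norm too. With $d=v_i-v_j$, the product rule gives
\begin{align*}
c\|d\|_1^2&\le|\ip{d,(W_j-W_i)v_j}|\\
&\le C\|W_j-W_i\|_{-1}\big(\|d\|_1\sup|v_j|+\|v_j\|_1\sup|d|\big)\to0 .
\end{align*}
Bounded fields are dense, so these resolvents converge strongly. One Neumann series adds $\frac14\Pi$. The resulting resolvents have norm at most $(\kappa+\nu^2)^{-1}$, so a second series removes $\kappa$. For tempered $\pi$ we have $A\ge\nu^2$, and the second series alone suffices.

By the appendix, $L$ depends analytically on $k$ as a map $\K^1\to\K^{-1}$, while $\partial_t$, $W_i$ and $\Pi$ do not depend on $k$. The Neumann series around a real $k_0$ thus converges in a disc independent of $i$. Vitali's theorem concludes. $\Box$

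\medskip
Define the $N\times N$ matrices
$$
Q_\varepsilon(k)=\Pi\RR^\varepsilon_{\pi_k}\Pi,\qquad \Gamma_\varepsilon(k)=Q_\varepsilon(k)^{-1}-\tfrac14 .
$$
Thus $\LL^\varepsilon v=\Gamma_\varepsilon e$ for a field $v$ with $\Pi v=e$. Write $\tilde W=J_\varepsilon W_\varepsilon J_\varepsilon$ and $\Sigma=\Gamma_\varepsilon-k^2-m^2$. Testing with $e'\in\C^N$ and with $v$ gives
$$
\ip{e',\Sigma e}=\ip{e',\tilde Wv},\qquad \operatorname{Re}\ip{e,\Sigma e}\ge\ip{v,\tilde Wv}\ge0.
$$
The Schwarz inequality for $\tilde W$ now yields $\|\Sigma\|\le\|\E W_\varepsilon\|$. Hence the limit $Q$ is invertible, $\Gamma=Q^{-1}-\frac14$ is analytic near the real axis, and
\begin{equation}\label{bounds}
0\le\operatorname{Re}\Gamma(k)-k^2-m^2\le\lambda\Big\|\int\alpha\otimes\alpha\,e^{\alpha\cdot a}d\rho\Big\| .
\end{equation}

The matrix $\Gamma(0)$ belongs to the trivial summand of $\pi_0$. The difference quotient $v$ of $\phi^\varepsilon$ in a direction $e$ of $a$ has $\Pi v=e$. Moreover $\LL^\varepsilon v$ equals the difference quotient of $h_\varepsilon$, provided $W_\varepsilon$ is replaced by an averaged Hessian. This average converges boundedly in probability to $W_\varepsilon$. So $h_\varepsilon'(a)=\Gamma_\varepsilon(0)$, and Lemma \ref{res} gives
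\begin{equation}\label{deriv}
h\in C^1,\qquad h'(a)=\Gamma(0).
\end{equation}

We now identify $\Gamma(k)$ as the inverse propagator. An {\it observable} will mean a smooth cylinder function with bounded first and second derivatives, or one of its Fourier components under $K$. It has {\it type} $n$ if $X^g\otimes\pi_k(g)e_n$ is independent of $g\in K$. For $X,X'$ of types $n,n'$ set
\begin{equation}\label{transform}
c(r)=\Cov(\overline{X'},X^{T_r}),\qquad
\hat c(k)=2\pi\int_0^\infty c(r)\Phi_{n'n}(k,r)\sinh r\,dr ,
\end{equation}
with the matrix coefficients $\Phi$ of the appendix. Since $c(r)=O(e^{-\Delta_+r})$, the function $\hat c$ is analytic near $[\frac12,\infty)$.

\begin{lemma}\label{prop}
For $k>\frac12$,
\begin{equation}\label{wood}
\hat c(k)=B(k)+b'(k)\cdot(4Q\Gamma)^{-1}(k)\,b(k),
\end{equation}
where $B,b,b'$ are analytic near the real axis. The vector $b\in\C^N$ depends only on $X$, and $b(0)=0$ if $n\ne0$. The same holds for $b'$, $X'$ and $n'$. If $nn'\ne0$, then $B(0)$ is the value of the integral (\ref{transform}) at $k=0$. For the components of $J_\delta\phi(o)$, the matrix $\hat c$ equals $\hat\jmath_\delta(k^2)^2\,\Gamma(k)^{-1}$.
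\end{lemma}
{\it Proof.} Let $\varepsilon>0$, let $\mathcal P_t$ be the semigroup of (\ref{spde}), and let $D$ be the $L^2$-gradient. Reversibility, mixing and (\ref{ibp}) give
$$
\Cov(\overline{X'},X)=\int_0^\infty\E\ip{D\mathcal P_tX',DX}\,dt=\E\ip{DX'(\phi_0^\varepsilon),v_0}.
$$
Here $v$ is the stationary $L^2(\HH)$-valued solution of $\LL^\varepsilon v=DX(\phi^\varepsilon)$. The second equality is the chain rule for the flow, whose derivative has norm at most $e^{-\nu^2t}$. This is the representation of Helffer and Sj\"ostrand \cite{HS}.

Define a bounded map $\mathcal S_X:H_\pi\to\K_\pi$ by
$$
(\mathcal S_Xe)(x)=\int_GDX^g(x)\otimes\pi(g)e\,dg .
$$
The integrand has compact support. Take $\pi$ regular and $e,e'\in C_0(G)$ compactly supported. Equivariance and unimodularity of $G$ turn the covariance formula into
\begin{equation}\label{fourier}
\int_G\Cov(\overline{X'},X^g)\ip{e',\pi(g)e}\,dg=\ip{\mathcal S_{X'}e',(\LL^\varepsilon)^{-1}\mathcal S_Xe}.
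\end{equation}
Let $\varepsilon\to0$, using Proposition \ref{exist} and Lemma \ref{res}. The operators on the right are compatible with direct integrals in $\pi$. By Plancherel's theorem the limiting identity holds for the discrete series and for almost every $\pi_k$ with $k>\frac12$. By continuity it holds for all such $k$. For $e=e_n$ and $e'=e_{n'}$ its left side is the integral (\ref{transform}).

The resolvent identity gives
$$
\LL^{-1}=\RR+\RR\Pi(4-Q)^{-1}\Pi\RR,\qquad 4-Q=4Q\Gamma .
$$
This proves (\ref{wood}), with $B=\ip{\mathcal S_{X'}e_{n'},\RR\mathcal S_Xe_n}$ and $b=\Pi\RR\mathcal S_Xe_n$, and with $b'$ defined analogously. They are analytic by Lemma \ref{res} and the appendix. At $k=0$ the vectors $e_n$ with $n\ne0$ lie in the discrete summands of $\pi_0$. There $\Pi=0$ and $\RR=\LL^{-1}$, which gives the assertions at $k=0$. Finally, for $X=e\cdot J_\delta\phi(o)$ we have $\mathcal S_Xe_0=\hat\jmath_\delta(k^2)e\in\operatorname{ran}\Pi$, and $\Pi\LL^{-1}\Pi=\Gamma^{-1}$. $\Box$

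\medskip
We can now prove the dictionary.

\begin{theorem}\label{main}
For the model (\ref{action}) there is a function $U\in C^2(\R^N)$, independent of $h$, with the following properties.

{\rm(a)} The map $\mu\mapsto\E_\mu\phi$ is a bijection from the vacua for the field $h$ onto $\{a:\nabla U(a)=h\}$.

{\rm(b)} In the vacuum $\mu_a$ the number of eigenvalues of $H$ in $(0,1)$, counted with multiplicity, equals the number of negative eigenvalues of $U''(a)$. Moreover $\dim\ker(H-1)=\dim\ker U''(a)$.

{\rm(c)} $\nabla U$ and $U''$ are jointly continuous in $(\lambda,a)$.
\end{theorem}
{\it Proof.} Any two points are exchanged by an isometry, so the covariance matrix of $J_\delta\phi$ is real and symmetric. By Lemma \ref{prop} and analyticity, so is $\Gamma(k)$ for all real $k$. By (\ref{deriv}) we therefore have $h(a)=\nabla U(a)$ with $U''=\Gamma(0)$. Propositions \ref{exist} and \ref{unique} and Lemma \ref{res} give (a) and (c).

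For (b), associate with an observable $X$ the vector
$$
P_\Delta X=e^{\Delta t}1_{\{\Delta\}}(H)\,\E_0X^{T_{-t}},
$$
which is independent of $t$ for large $t$. Let $X_i$ be finitely many observables of types $n_i$. Apply (\ref{transform}) to $X'=X_i$ and $X=X_j^\theta$, which has type $-n_j$. By Theorem \ref{cft} there is an $\eta>0$ such that
$$
c_{ij}(r)=\sum_{1/2<\Delta\le1}Z_{ij}^\Delta e^{-\Delta r}+O(e^{-(1+\eta)r}),\qquad Z_{ij}^\Delta=\ip{P_\Delta X_i,P_\Delta X_j}.
$$
Write $k^2=s(1-s)$ with $\operatorname{Re}s>\frac12$, and let $k_\Delta=\sqrt{\Delta(1-\Delta)}$. Inserting (\ref{asym}) continues $\hat c$ meromorphically to a neighbourhood of $[0,\frac12)$. Up to constant phases of the rows and columns,
\begin{equation}\label{poles}
\hat c_{ij}(k)=\mathcal E_{ij}(k)+\pi\,{\bf c}(s)\,\kappa_{n_i}\kappa_{n_j}\Big(\sum_{1/2<\Delta\le1}\frac{Z_{ij}^\Delta}{\Delta-s}+\hbox{analytic}\Big).
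\end{equation}
Here $\mathcal E_{ij}$ is the analytic contribution of the remainder in (\ref{asym}). The identities of Lemma \ref{prop} persist under this continuation.

First let the $X_i$ be the components of $J_\delta\phi(o)$. We have $\hat\jmath_\delta>0$ on $[0,\frac14]$ and $k^2-k_\Delta^2=(\Delta-s)(\Delta+s-1)$. So for every $\Delta\in(\frac12,1]$,
$$
\Gamma(k)^{-1}=\frac{C_\Delta Z^\Delta}{k^2-k_\Delta^2}+O(1)\quad(k\to k_\Delta),\qquad C_\Delta>0,\quad Z^\Delta\ge0 .
$$
Thus exactly $\rank Z^\Delta$ eigenvalues of $\Gamma$ vanish at $k_\Delta$, and nearby they have the sign of $k^2-k_\Delta^2$. By (\ref{bounds}), $\Gamma(\frac12)>0$. Following the eigenvalues from $k=\frac12$ down to $k=0$ gives
\begin{equation}\label{count}
\operatorname{index}\Gamma(0)=\sum_{1/2<\Delta<1}\dim\ker\Gamma(k_\Delta).
\end{equation}
Since $Z^\Delta$ is a Gram matrix, we also have $\dim\ker\Gamma(k_\Delta)\le\dim\ker(H-\Delta)$.

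It remains to prove the reverse inequality. The vectors $\E_0X$, for observables in $\{\tau<0\}$, are dense in $\mathcal H$. Expanding in $K$-types, we can choose the $X_i$ so that the $P_\Delta X_i$ form a basis of $\ker(H-\Delta)$. Then $\rank Z^\Delta=\dim\ker(H-\Delta)$. Put $d=\dim\ker\Gamma(k_\Delta)$. Near $k_\Delta$, the matrix $(4Q\Gamma)^{-1}$ is the sum of a bounded matrix and a matrix of rank at most $d$. For $\Delta<1$, comparison of the residues in (\ref{wood}) and (\ref{poles}) gives $\rank Z^\Delta\le d$.

For $\Delta=1$ the factors $\kappa_n$ with $n\ne0$ vanish at $k=0$ and may hide the pole. Multiply the entry $(i,j)$ by $\beta_i\beta_j$, where $\beta_i=k/\kappa_{n_i}$. These functions are analytic at $0$, and $\beta_i(0)=0$ if $n_i=0$. If $n_in_j\ne0$, then $\mathcal E_{ij}(0)$ is the integral (\ref{transform}) at $k=0$, which equals $B_{ij}(0)$ by Lemma \ref{prop}. So in all cases $\beta_i\beta_j(\mathcal E_{ij}-B_{ij})\to0$, and up to the phases
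$$
\pi Z^1_{ij}=\lim_{k\to0}\,(\beta_ib_i')\cdot(4Q\Gamma)^{-1}(\beta_jb_j).
$$
By Lemma \ref{prop} the vectors $\beta_ib_i'$ and $\beta_jb_j$ tend to zero. The bounded part of $(4Q\Gamma)^{-1}$ therefore does not contribute, and $\rank Z^1\le d$.

Hence $\dim\ker(H-\Delta)=\dim\ker\Gamma(k_\Delta)$ for $\frac12<\Delta\le1$. As $H$ has no spectrum in $(0,\frac12]$, (b) follows from (\ref{count}). $\Box$

\medskip\noindent
{\it Remark 1.} For $-\frac14<m^2<0$ the free field has a second invariant covariance $G_-$. By the splitting in \cite[Lemma 1]{GT1} its measure is a mixture of translates of the $G_+$-measure, so it is not pure. Theorem \ref{main} says nothing about such mixtures.

\section{Symmetry breaking, annihilation and non-triviality}

From now on $\lambda>0$. Call $\rho$ {\it confining} if $0$ is an interior point of the convex hull of its support.

\begin{lemma}\label{grow}
Under $\mu_a$ write $\E M=w_\alpha\,dx\,\rho(d\alpha)$ and $w=\int w_\alpha d\rho$. Then, locally uniformly in $\lambda$,
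$$
(1+w)^{3/2}\ge c\int e^{\alpha\cdot a}d\rho,\qquad a\cdot\nabla U(a)\ge m^2|a|^2+\lambda(w-1).
$$
In particular $a\cdot\nabla U(a)$ grows exponentially in $|a|$ if $\rho$ is confining.
\end{lemma}
{\it Proof.} Let $G_\delta$ be the Dirichlet Green's function of $A$ in the disc of radius $\delta\le1$ about $o$. For small $\varepsilon$ put $f=\alpha J_\varepsilon G_\delta(o,\cdot)$. Then
$$
\ip{f,Af}\le\alpha\cdot J_\varepsilon f(o)=|\alpha|^2\big(c_\varepsilon-\tfrac1{2\pi}\log\tfrac1\delta+O(1)\big).
$$
By (\ref{ibp}) the part of $\delta_fS$ that is linear in $f$ has mean zero. Since $\int_{\operatorname{supp}f}e^{\alpha_*|f|}\le C\delta^2$, we get $\E\,\delta_fS\le\frac12\ip{f,Af}+C\delta^2w$. Jensen's inequality in (\ref{gibbs}) now gives
$$
\log\E\,e_{\varepsilon,\alpha}(o)\ge\alpha\cdot a-\tfrac{|\alpha|^2}{4\pi}\log\tfrac1\delta-C-C\delta^2w .
$$
Choose $\delta=(1+w)^{-1/2}$, exponentiate, integrate over $\alpha$ and let $\varepsilon\to0$. This is the first inequality. The second follows from $\nabla U=m^2a+\lambda\int\alpha w_\alpha d\rho$, the bound $w_\alpha\le e^{\alpha\cdot a}$ of Lemma \ref{dom}, and $(1-x)e^x\le1$. $\Box$

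\begin{theorem}\label{phases}
{\rm(a)} A vacuum without marginal operators extends to a locally unique continuous family of vacua for all nearby $(\lambda,h)$. If $\rho$ is confining, the family continues along any path of parameters until it accumulates at a vacuum with a marginal operator.

{\rm(b)} If $\rho$ is confining, there is always a vacuum without relevant operators. If moreover no vacuum at $(\lambda,h)$ has a marginal operator, then there are finitely many vacua, and
$$
\sum_{\rm vacua}(-1)^{\#\{{\rm relevant\ operators}\}}=1 .
$$

{\rm(c)} Let $\rho$ be uniform on the sphere $|\alpha|=\beta$, let $h=0$, and let $0<\lambda\beta^2<-Nm^2$. Then the $O(N)$ symmetry is spontaneously broken: there is a sphere $|a|=a_0>0$ of vacua. Each has no relevant operator and at least $N-1$ operators of dimension exactly one. There is also a symmetric vacuum, which has exactly $N$ relevant operators.

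{\rm(d)} Let $N=1$, $\rho=\delta_\alpha$ with $\alpha>0$, $m^2<0$ and $h=0$. There is a $\lambda_c\in(0,\infty)$ such that there are at least two vacua for $\lambda<\lambda_c$ and none for $\lambda>\lambda_c$. At $\lambda_c$ vacua exist, and each has a marginal operator.
\end{theorem}
{\it Proof.} We use Theorem \ref{main} throughout.

(a) The first statement is the implicit function theorem for $\nabla U(a)=h$. By Lemma \ref{grow} the solutions stay bounded. So a branch has an accumulation point at the end of its parameter interval, and it continues if that point is non-degenerate.

(b) By Lemma \ref{grow}, $U-h\cdot a$ has a global minimum. Its gradient points outwards on large spheres, and so has degree one.

(c) The classification shows that $U$ is $O(N)$-invariant. By (\ref{bounds}), $U''(0)\le m^2+\lambda\beta^2/N<0$. The global minimum is therefore attained on a sphere. There $U''\ge0$, and $U''$ annihilates the tangent space of the sphere.

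(d) A shift of $\phi$ by $\alpha^{-1}\log\lambda$ identifies the vacua at $(\lambda,0)$ with those at $(1,m^2\alpha^{-1}\log\lambda)$. At coupling one, $U'(a)=m^2a+\alpha w$ tends to $+\infty$ as $a\to\pm\infty$, by Lemma \ref{grow}. Define $\lambda_c$ by $m^2\alpha^{-1}\log\lambda_c=\min U'$. At every minimizer of $U'$ we have $U''=0$. $\Box$

\medskip\noindent
{\it Remark 2.} Take $N=1$ in (c) and add a small field $h>0$. Then $U-ha$ has a local minimum at some $a<0$ which is not global. This false vacuum is an exact, reflection positive pure phase without relevant operators. For a lattice analogue see \cite{JS}.

\medskip
In a theory of generalized free fields, operators of less than twice the lowest dimension have vanishing three-point functions. The last result therefore shows that our boundary theories interact.

\begin{proposition}
Suppose $\int|\alpha|^2\alpha\,e^{\alpha\cdot a_0}d\rho\ne0$. For $(\lambda,a)$ near $(0,a_0)$ with $\lambda>0$, the vacuum $\mu_a$ has exactly $N$ independent boundary operators of dimension in $(0,\Delta_++\frac14]$. Their three-point functions do not all vanish.
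\end{proposition}
{\it Proof.} Let $(\lambda,a)\to(0,a_0)$. By Proposition \ref{exist}, $\phi_a\to a_0+Z$ on the noise space, and by Lemma \ref{dom} the sharp-time fields converge too. Let $\psi$ be normalized eigenvectors with bounded eigenvalues $\Delta$. They are bounded in every $L^q$, and (\ref{compact}) gives $\|R_l\psi\|^2\ge1-e^\Delta/\Lambda_l$.

Along a subsequence $\psi$ converges weakly to some $\psi_0$. Bayes' formula shows that $R_l\psi$ converges in probability, hence in $L^2$, to the corresponding conditional expectation of $\psi_0$. Letting $l\to\infty$, we see that $\psi_0$ has norm one and is measurable with respect to the free time-zero field. So the convergence is strong in every $L^q$, and $\psi_0$ is an eigenvector of the free Hamiltonian.

The free spectrum in $(0,\Delta_++\frac12]$ is $\Delta_+$, with multiplicity $N$. So eventually $H$ has at most $N$ eigenvalues in $(0,\Delta_++\frac14]$. It has at least $N$, because the matrix spectral measure of $\E_0J_\delta\phi(T_\delta o)$ converges to the free one. Along a subsequence, real orthonormal eigenvectors $\psi_j$ converge to the lowest modes of $e_j\cdot Z$, for some orthonormal basis $e_j$ of $\R^N$.

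Suppose that all their three-point functions vanish along this sequence. For large $t$ put $\mathcal O=e^{2\Delta_jt}\psi_j^{T_t}\psi_j^{T_{-t}}$, and define
$$
\mathcal T(y)=\Cov(\mathcal O,J_\delta\phi(y)),\qquad \mathcal V(y)=\lambda^{-1}\Cov(\mathcal O,J_\delta V_0'(y)).
$$
By the martingale property these functions depend only on the signed distance $r$ of $y$ from the axis $\vartheta=0$. By (\ref{gibbs}), $A\mathcal T=-\lambda\mathcal V$. Expand the factor at $y$ in eigenvectors, as in Theorem \ref{cft}. The $N$ lowest terms vanish by assumption. So $\mathcal T$ and $\mathcal V$ are $O(e^{-(\Delta_++1/4)|r|})$, uniformly along the sequence.

On functions of $r$, conjugation by $\sqrt{\cosh r}$ turns $A$ into $-\partial_r^2+\nu^2+\frac14\cosh^{-2}r$. Hence $A\chi=0$ has a positive even solution, and $\chi=O(e^{(\Delta_+-1)|r|})$. In Green's formula for $\mathcal T$ and $\chi$ the boundary terms vanish, so
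$$
\int\mathcal V\chi\cosh r\,dr=0 .
$$
By the convergence above and Lemma \ref{wick}, $\mathcal V$ tends pointwise to its free value. This is $\int\alpha(\alpha\cdot e_j)^2e^{\alpha\cdot a_0}d\rho$ times a positive function, namely a smeared product of two bulk-to-boundary propagators. Dominated convergence forces this vector to vanish. Summing over $j$ contradicts the hypothesis. $\Box$

\medskip
The proposition applies in particular to the single exponential of \cite{GT2}, with $m^2>0$, $h=0$ and small coupling. Theorems \ref{cft} and \ref{main} hold at every coupling, but we have not proved non-Gaussianity beyond this weak coupling regime.

\begin{appendix}
\section{The representations $\pi_k$}

The following facts go back to Bargmann \cite{Ba}. On $\ell^2(\mathbb Z)$ let $K$ act on $e_n$ by its $n$-th character, and put
$$
Ee_n=b_ne_{n+1},\qquad b_n=\sqrt{k^2+n(n+1)},\qquad b_0=b_{-1}=k .
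$$
For real $k$ the operators $X_1=\frac12(E-E^T)$ and $X_2=\frac i2(E+E^T)$ generate a unitary representation $\pi_k$ of $G$, with $\pi_k(T_r)=e^{rX_1}$. On $e_0$ one has $-X_1^2-X_2^2=k^2$. For $k\ge\frac12$ this is the principal series, and for $0<k<\frac12$ the complementary series. The representation $\pi_0$ is the sum of the trivial representation on $\C e_0$ and two discrete series representations, on $n>0$ and on $n<0$.

The differences $X_j(k)-X_j(0)$ are bounded operators, analytic for $|\operatorname{Im}k|<1$. By the Dyson series $\pi_k(g)$ is norm analytic there, locally uniformly in $g$. On $\K_{\pi_k}$ we have $L=-\sum_j(X_j^\Omega+X_j(k))^2$, where the $X_j^\Omega$ are the generators on $L^2(\Omega)$. So $\K^{\pm1}$ do not depend on $k$, and $L:\K^1\to\K^{-1}$ is analytic in $k$.

The matrix coefficients $\Phi_{n'n}(k,r)=\ip{e_{n'},\pi_k(T_r)e_n}$ are hypergeometric functions. Let $k^2=s(1-s)$. Near $k\in[\frac12,\infty)$ they are $O((1+r)e^{(|\operatorname{Re}s-1/2|-1/2)r})$, locally uniformly in $k$. Locally uniformly for $k$ near $[0,\frac12)$, with $\frac12<\operatorname{Re}s<\frac32$,
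\begin{equation}\label{asym}
\Phi_{n'n}(k,r)=\epsilon'_{n'}\epsilon_n\,\kappa_{n'}\kappa_n\,{\bf c}(s)\,e^{-(1-s)r}+O(e^{-r/2}),
\end{equation}
where
$$
{\bf c}(s)=\frac{2^{2-2s}\Gamma(2s-1)}{\Gamma(s)^2},\qquad \kappa_n=\prod_{0\le j<|n|}\frac{b_j}{j+s}.
$$
In this formula $\Gamma$ is Euler's function, and $\epsilon_n,\epsilon_n'$ are constant phases with $\epsilon_0=\epsilon_0'=1$. In particular ${\bf c}(1)=1$ and $\kappa_0=1$. For $n\ne0$ the factor $\kappa_n$ is positive on $(0,\frac12)$ and has a simple zero at $k=0$.
\end{appendix}

\begin{thebibliography}{99}

\bibitem{AHK} Albeverio S., H{\o}egh-Krohn R.: The Wightman axioms and the mass gap for strong interactions of exponential type in two-dimensional space-time. J. Funct. Anal. {\bf 16}, 39--82 (1974)

\bibitem{AKR} Albeverio S., Kondratiev Yu.G., R\"ockner M.: Ergodicity for the stochastic dynamics of quasi-invariant measures with applications to Gibbs states. J. Funct. Anal. {\bf 149}, 415--469 (1997)

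\bibitem{BD} Barashkov N., De Vecchi F.C.: Elliptic stochastic quantization of Sinh-Gordon QFT. arXiv:2108.12664

\bibitem{Ba} Bargmann V.: Irreducible unitary representations of the Lorentz group. Ann. Math. {\bf 48}, 568--640 (1947)

\bibitem{BBMS} Bertola M., Bros J., Moschella U., Schaeffer R.: A general construction of conformal field theories from scalar anti-de Sitter quantum field theories. Nucl. Phys. {\bf B 587}, 619--644 (2000)

\bibitem{BL} Brascamp H.J., Lieb E.H.: On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. J. Funct. Anal. {\bf 22}, 366--389 (1976)

\bibitem{BF} Breitenlohner P., Freedman D.Z.: Stability in gauged extended supergravity. Ann. Phys. {\bf 144}, 249--281 (1982)

\bibitem{CW} Callan C.G., Wilczek F.: Infrared behavior at negative curvature. Nucl. Phys. {\bf B 340}, 366--386 (1990)

\bibitem{CDK} Carmi D., Di Pietro L., Komatsu S.: A study of quantum field theories in AdS at finite coupling. JHEP {\bf 01}, 200 (2019)

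\bibitem{Co} Coleman S.: There are no Goldstone bosons in two dimensions. Commun. Math. Phys. {\bf 31}, 259--264 (1973)

\bibitem{CDJK} Copetti C., Di Pietro L., Ji Z., Komatsu S.: Taming mass gap with anti-de-Sitter space. arXiv:2312.09277

\bibitem{CHH} Cowling M., Haagerup U., Howe R.: Almost $L^2$ matrix coefficients. J. Reine Angew. Math. {\bf 387}, 97--110 (1988)

\bibitem{GT1} Gottschalk H., Thaler H.: AdS/CFT correspondence in the Euclidean context. arXiv:math-ph/0611006

\bibitem{GT2} Gottschalk H., Thaler H.: A triviality result in the AdS/CFT correspondence for Euclidean quantum fields with exponential interaction. arXiv:1210.0215

\bibitem{Gr} Gross L.: Logarithmic Sobolev inequalities. Amer. J. Math. {\bf 97}, 1061--1083 (1975)

\bibitem{Ha} Harg\'e G.: A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. Probab. Theory Relat. Fields {\bf 130}, 415--440 (2004)

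\bibitem{HS} Helffer B., Sj\"ostrand J.: On the correlation for Kac-like models in the convex case. J. Stat. Phys. {\bf 74}, 349--409 (1994)

\bibitem{HMPV} Hogervorst M., Meineri M., Penedones J., Salehi Vaziri K.: Hamiltonian truncation in anti-de Sitter spacetime. JHEP {\bf 08}, 063 (2021)

\bibitem{Hu} Hutchcroft T.: Continuity of the Ising phase transition on nonamenable groups. arXiv:2007.15625

\bibitem{JS} Jonasson J., Steif J.E.: Amenability and phase transition in the Ising model. J. Theor. Probab. {\bf 12}, 549--559 (1999)

\bibitem{Ka} Kahane J.-P.: Sur le chaos multiplicatif. Ann. Sci. Math. Qu\'ebec {\bf 9}, 105--150 (1985)

\bibitem{LMR} Lauria E., Milam M., van Rees B.C.: Perturbative RG flows in AdS: an \'etude. arXiv:2309.10031

\bibitem{LMPQZ} Loparco M., Mathys G., Penedones J., Qiao J., Zhao X.: QFT as a set of ODEs. arXiv:2601.04310

\bibitem{PPTRV} Paulos M.F., Penedones J., Toledo J., van Rees B.C., Vieira P.: The S-matrix bootstrap. Part I: QFT in AdS. JHEP {\bf 11}, 133 (2017)

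\bibitem{Qi} Qiao J.: Protected operators in non-local defect CFTs from AdS. arXiv:2605.13975

\bibitem{Wi} Witten E.: Anti-de Sitter space and holography. Adv. Theor. Math. Phys. {\bf 2}, 253--291 (1998)

\bibitem{Ze} Zegarli\'nski B.: Uniqueness and the global Markov property for Euclidean fields: the case of general exponential interaction. Commun. Math. Phys. {\bf 96}, 195--221 (1984)

\end{thebibliography}
\end{document}
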